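\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{arguments}{Heuristic arguments}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\noindent{\huge Periodic elliptic operators with infinitely many\\[4pt]
preassigned spectral gaps}\bigskip
\begin{center}
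Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small\textbf{Abstract.} We ask which sets are spectra of
periodic operators
$\mathbf{A}=-\mathbf{b}^{-1}\mathrm{div}(\mathbf{a}\nabla)$ in $\R^n$,
$n\geq 2$. Consider a sequence of disjoint intervals of which
$O(\lambda^{1/2-\delta})$ lie below $\lambda$, with total length
$O(\lambda^{1-\delta})$ and with polynomial lower bounds on their mutual
distances. We construct an operator with positive H\"older continuous
coefficients whose gaps are exactly these intervals, with finitely many
of them omitted. If the lengths of the intervals tend to zero and their
distances are bounded below, none has to be omitted. For sequences with a
subpolynomial counting function we get a necessary and sufficient
condition. The main tool is a solution of the one-dimensional inverse
problem in the H\"older class: a sequence $h_m\geq0$ is the sequence of
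Marchenko--Ostrovskii heights of a H\"older weight if and only if
$h_m=O(m^{1-s})$ for some $s>0$. It is proved by means of a concentration
inequality for the Haar measure on isospectral tori.}

\section*{Introduction}

Y.~Colin de Verdi\`ere \cite{CDV} showed that a finite part of the
spectrum of the Laplacian on a compact manifold can be prescribed. The
periodic counterpart of this problem is to prescribe spectral gaps. We
study it for the class $\mathbf{L}_{\mathrm{per}}$ of operators
\begin{gather*}
\mathbf{A}=-\frac1{\mathbf{b}(x)}\sum_{k=1}^n\frac{\partial}{\partial x_k}
\left(\mathbf{a}(x)\frac{\partial}{\partial x_k}\right),
\end{gather*}
where $\mathbf{a},\mathbf{b}$ are $\Z^n$-periodic functions lying between
two positive constants. The operator is defined in
$L_2(\R^n,\mathbf{b}\,dx)$ by the form $\int\mathbf{a}|\nabla u|^2dx$ on
$H^1(\R^n)$. Its spectrum $\sigma(\mathbf{A})$ is a locally finite union
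of compact intervals \cite{Kuchment}. The components of
$[0,\infty)\setminus\sigma(\mathbf{A})$ are called \textit{gaps}.

Our starting point is a theorem of A.~Khrabustovskyi \cite{Kh13}. Given
finitely many intervals in a window $[0,L]$, he constructed a family of
operators in $\mathbf{L}_{\mathrm{per}}$ whose gaps in $[0,L]$ converge to
these intervals as the contrast of the coefficients tends to infinity.
This leaves open whether one operator can have a given set as its whole
spectrum, and whether this set may have infinitely many gaps. We answer
both questions for a large class of sets.

Let $(\alpha_j,\beta_j)$, $j=1,2,\dots$, be a finite or infinite sequence
of intervals with
$0=\beta_0<\alpha_1<\beta_1<\alpha_2<\beta_2<\dots$ We assume that for
some $\delta>0$ and $N>0$
\begin{gather}\label{H1}
\#\{j:\ \alpha_j\leq\lambda\}=O(\lambda^{1/2-\delta}),\qquad
\sum_{\alpha_j\leq\lambda}(\beta_j-\alpha_j)=O(\lambda^{1-\delta})
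\qquad(\lambda\to\infty),\\ \label{H2}
\alpha_{j+1}-\beta_j\geq\beta_j^{-N}\quad\text{for all but finitely many }j.
\end{gather}

\begin{theorem}[Main Theorem]\label{th0}
Let $n\geq2$ and let \eqref{H1}, \eqref{H2} hold.
\begin{itemize}
\item[(i)] For every $m\geq0$ and every sufficiently large $m'$ there is a
positive, H\"older continuous, $\Z^n$-periodic function $\mathbf{a}$ such
that $\mathbf{A}=-\mathbf{a}^{-1}\mathrm{div}(\mathbf{a}\nabla)$ satisfies
\begin{gather}\label{spec1}
\sigma(\mathbf{A})=[0,\infty)\setminus
\bigcup_{j\leq m\text{ or }j>m'}(\alpha_j,\beta_j).
\end{gather}
\item[(ii)] Suppose that the sequence is finite, or that
$\beta_j-\alpha_j\to0$ and $\inf_j(\alpha_{j+1}-\beta_j)>0$. Then there is
such a function $\mathbf{a}$ with
\begin{gather}\label{spec2}
\sigma(\mathbf{A})=[0,\infty)\setminus\bigcup_{j}(\alpha_j,\beta_j).
\end{gather}
\end{itemize}
\end{theorem}

For example, there is an operator whose gaps are precisely the intervals
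$(j^3,j^3+e^{-j})$, $j\geq1$, and another one whose gaps are precisely the
intervals $(2^j,2^j+2^{0.99j})$, $j\geq j_0$. The exponent $0.99$ can be
replaced by any positive number less than $1$. In fact, for sparse
sequences the theorem describes all possibilities.

\begin{corollary}\label{cor}
Let $n\geq2$. Suppose that \eqref{H2} holds and that
$\#\{j:\alpha_j\leq\lambda\}=O(\lambda^\eps)$ for every $\eps>0$. Then the
following statements are equivalent:
\begin{itemize}
\item[(a)] there is $\mathbf{A}\in\mathbf{L}_{\mathrm{per}}$ with H\"older
continuous coefficients whose gaps coincide with the intervals
$(\alpha_j,\beta_j)$ up to finitely many exceptions;
\item[(b)] $\beta_j-\alpha_j=O(\alpha_j^{1-\delta})$ for some $\delta>0$.
\end{itemize}
\end{corollary}

\begin{remark}
The opening of gaps by high contrast is surveyed in \cite{HP}. Asymptotic
control of finitely many gaps, as in \cite{Kh13}, has also been achieved
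for periodic manifolds \cite{Kh12}, periodic domains \cite{Kh14,KK} and
quantum graphs \cite{BK}. For discrete periodic graphs, Khrabustovskyi and
Muranova \cite{KM} recently prescribed a spectrum with finitely many gaps
exactly.

A Schr\"odinger operator with a smooth periodic potential in dimension
$n\geq2$ has only finitely many gaps \cite{Parn}. Ammari, Gao and Qiu
\cite{AGQ} showed that this fails for operators $-\mathrm{div}(A\nabla)$
in $\R^2$ with a bounded measurable matrix $A$. They do not prescribe the
endpoints of the gaps or the rest of the spectrum, and they conjecture that
the number of gaps is finite if $A$ is continuous. Theorem \ref{th0} also
holds for operators $-\mathrm{div}(A\nabla)$ with a H\"older continuous
diagonal matrix $A$ (Remark \ref{rem-div}), so that conjecture is false.
\end{remark}

\begin{remark}
Theorem \ref{th0} is not a description of all spectra in
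$\mathbf{L}_{\mathrm{per}}$. Our construction has only $O(\lambda^{1/2})$
spectral parameters below $\lambda$ at its disposal, which accounts for
the first condition in \eqref{H1}. We do not know whether the omission of
finitely many intervals in (i) can always be avoided.
\end{remark}

Let us describe the construction. It uses neither homogenization nor a
limit of high contrast. We take $\mathbf{a}(x)=w_1(x_1)\cdots w_n(x_n)$, so
that $\sigma(\mathbf{A})$ is an arithmetic sum of $n$ one-dimensional
spectra. Such sums are a known source of examples, see e.g.\ \cite{DFG}.
To obtain a \textit{given} set in this way we have to solve two problems.

The first is to find the spectra of one-dimensional operators with a
H\"older weight. Marchenko and Ostrovskii \cite{MO} parametrized the
spectra of Hill operators by sequences of slit heights $h_m$, and Korotyaev
\cite{Kor} did the same for weights with a square integrable derivative. In
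these classes $h_m\to0$, whereas we need heights which grow almost
linearly. Theorem \ref{th1} gives the exact condition for the H\"older
class.

The second is to write the given set as a sum $E+T_2+\dots+T_n$ of such
spectra (Theorem \ref{th2}). The sets $T_d$ consist of few bands, placed at
random, some of which have prescribed orders of length. The set $E$
consists of many thin bands, one endpoint of each being prescribed exactly.

\begin{arguments}
For a weight $w$ close to $1$, the height $h_m$ is approximately
proportional to $m|c_m|$, where $c_m$ are the Fourier coefficients of
$\log w$. The phases of the $c_m$ are coordinates on the set of isospectral
weights. If $|c_m|$ decays slowly, then $\log w$ is unbounded for some
phases, although it may be H\"older continuous for random phases. This is
the theory of Paley, Salem and Zygmund \cite{Kahane}. The spectra that we
need are far outside the range of the linear approximation. Nevertheless
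the same principle holds, with random phases replaced by the Haar measure
on the isospectral torus. The reason is that $\log w(x)$ is a linear
statistic of Dirichlet eigenvalues, and its Laplace transform is a
determinant built from harmonic measures.
\end{arguments}

\section{\label{sec1}Construction of the operator and main results}

For a positive continuous $1$-periodic function $w$ on $\R$, let
$\mathcal{A}_wu=-w^{-1}(wu')'$ in $L_2(\R,w\,dx)$. Its
\textit{discriminant} $\Delta_w(\lambda)$ is half the trace of the
monodromy matrix of the system
\begin{gather}\label{system}
u'=v/w,\qquad v'=-\lambda wu.
\end{gather}
By Floquet theory
$\sigma(\mathcal{A}_w)=\{\lambda\in\R:|\Delta_w(\lambda)|\leq1\}$, and
$\Delta_w$ belongs to the class $\mathcal{D}$ of real transcendental entire
functions $\Delta$ such that $\Delta(0)=1$ and all zeros of $\Delta^2-1$
lie in $[0,\infty)$.

With a sequence $h=(h_m)_{m\geq1}$ of non-negative numbers we associate the
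comb
\begin{gather*}
\Pi(h)=\CC_+\setminus\bigcup_{m\neq0}\,[\pi m,\pi m+ih_{|m|}].
\end{gather*}
A \textit{comb map} is a conformal map $\theta$ of the upper half-plane
$\CC_+$ onto $\Pi(h)$ which maps the positive imaginary semi-axis onto
itself and preserves its direction. It is unique up to a dilation of the
argument. We call it \textit{normalized} if $\theta(iy)\sim iy$ as
$y\to+\infty$.

\begin{theorem*}[see \cite{MO,EY}]
The class $\mathcal{D}$ consists of the functions $\Delta$ with
$\Delta(k^2)=\cos\theta(k)$, where $\theta$ is a comb map. Moreover,
$\cosh h_m$ is the maximum of $|\Delta|$ between the $m$-th and the
$(m+1)$-th zero of $\Delta$.
\end{theorem*}

The numbers $h_m$ are the \textit{heights} of $\Delta$. The map $\theta$ is
normalized if and only if $\log\Delta(-y^2)\sim y$. We call a set
\textit{admissible} if it has the form
$\{\lambda\in\R:|\Delta(\lambda)|\leq1\}$, where $\Delta\in\mathcal{D}$,
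$\log\Delta(-y^2)\sim y$, and the heights satisfy
\begin{gather}\label{heights}
h_m\leq Hm^{1-s}\quad(m\geq1)\qquad\text{for some }H>0,\ s\in(0,1).
\end{gather}

\begin{theorem}\label{th1}
A sequence $h$ of non-negative numbers is the sequence of heights of
$\Delta_w$ for some positive H\"older continuous $1$-periodic $w$ if and
only if it satisfies \eqref{heights}.

If \eqref{heights} holds, then the normalized comb map $\theta$ exists, and
for every $\vartheta\in(0,\frac{s}{2+s})$ there is such a weight
$w\in C^\vartheta$ with $\Delta_w(k^2)=\cos\theta(k)$. In particular, every
admissible set is the spectrum of an operator $\mathcal{A}_w$ with a
H\"older weight.
\end{theorem}

\begin{theorem}\label{th2}
Under the assumptions of Theorem \ref{th0}, the right-hand sides of
\eqref{spec1} and \eqref{spec2} are arithmetic sums of $n$ admissible sets.
\end{theorem}

Theorem \ref{th0} follows at once. Let $w_1,\dots,w_n$ be H\"older weights
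whose spectra are the $n$ admissible summands, and let
$\mathbf{a}(x)=\prod_dw_d(x_d)$. Then $L_2(\R^n,\mathbf{a}\,dx)$ is the
tensor product of the spaces $L_2(\R,w_d\,dx)$, and $\mathbf{A}$ is the sum
of the non-negative operators $\mathcal{A}_{w_d}$, each acting in its own
factor. Hence
$\sigma(\mathbf{A})=\sigma(\mathcal{A}_{w_1})+\dots+\sigma(\mathcal{A}_{w_n})$.

\begin{remark}\label{rem-div}
Multiplying $w_d$ by a constant, we may assume that $\int_0^1w_d=1$. In the
variables $y_d=\int_0^{x_d}w_d$ the operator $\mathbf{A}$ becomes
$-\mathrm{div}(A\nabla)$ in $L_2(\R^n,dy)$, where
$A=\mathrm{diag}(w_1^2,\dots,w_n^2)$ is $\Z^n$-periodic and H\"older
continuous.
\end{remark}

The paper is organized as follows. Section \ref{sec2} recalls finite-gap
theory, and Section \ref{sec3} contains estimates for combs and canonical
products. Theorem \ref{th1} is proved in Section \ref{sec4}. In Section
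\ref{sec5} we construct the two kinds of admissible sets which are used in
Section \ref{sec6} to prove Theorem \ref{th2}. Section \ref{sec7} contains
the proof of Corollary \ref{cor}.

\section{\label{sec2}Preliminaries: finite-gap operators}

In this section $h$ has exactly $J$ non-zero terms, $1\leq J<\infty$. The
normalized comb map $\theta$ then exists by the reflection principle, and
the corresponding admissible set is
\begin{gather*}
E=[0,\infty)\setminus\bigcup_{j=1}^J(a_j^2,b_j^2),\qquad
0<a_1<b_1<\dots<a_J<b_J.
\end{gather*}
We extend $\gamma=\Im\theta$ to $\CC$ by $\gamma(\bar k)=\gamma(k)$. This
function is continuous, vanishes on $\widehat E=\{k\in\R:k^2\in E\}$, and
is harmonic outside $\widehat E$. It satisfies
\begin{gather}\label{poisson}
\gamma(x+iy)=y+\frac1\pi\int_\R\frac{y\,\gamma(t)\,dt}{(t-x)^2+y^2}\geq y,
\qquad y>0.
\end{gather}

Put $R(\lambda)=\lambda\prod_l(\lambda-a_l^2)(\lambda-b_l^2)$ and
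$R_j(\lambda)=\lambda\prod_{l\neq j}(\lambda-a_l^2)(\lambda-b_l^2)$. On the
torus $\mathbb{T}^J=(\R/2\pi\Z)^J$ consider the Dubrovin flow
\begin{gather}\label{dubrovin}
\frac{d\xi_j}{dx}=\frac{2\sqrt{R_j(\mu_j)}}{\prod_{l\neq j}|\mu_j-\mu_l|},
\qquad\mu_j=a_j^2+(b_j^2-a_j^2)\sin^2\frac{\xi_j}2.
\end{gather}

\begin{theorem*}[see \cite{Dub,MO,MvM} and {\cite[Chapter 1]{GH}}]
To each trajectory of \eqref{dubrovin} there corresponds a smooth real
$1$-periodic potential $V$ such that $-d^2/dx^2+V$ has discriminant
$\cos\theta(\sqrt\lambda)$. The diagonal of its Green function at
$\lambda=-K^2<0$ is
\begin{gather}\label{green}
g_K(x)=\frac{\prod_j(\mu_j(x)+K^2)}{2\sqrt{|R(-K^2)|}},
\end{gather}
and its positive periodic solution at $\lambda=0$ is
$\psi(x)=\mathrm{const}\cdot\prod_j\sqrt{\mu_j(x)}$.
\end{theorem*}

Multiplication by $\psi$ transforms $\mathcal{A}_w$ with $w=\psi^2$ into
this Hill operator. Thus every initial point $\xi(0)\in\mathbb{T}^J$ gives
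a weight
\begin{gather}\label{weight}
w(x)=\prod_j\frac{\mu_j(x)}{\mu_j(0)}\qquad\text{with}\qquad
\Delta_w(k^2)=\cos\theta(k).
\end{gather}

We choose $\xi(0)$ at random, with density proportional to
$\prod_{j<l}(\mu_l-\mu_j)\prod_jR_j(\mu_j)^{-1/2}$. (In the coordinates
given by the Abel map this is the Haar measure.) The product of the density
and the $j$-th component of the vector field \eqref{dubrovin} does not
depend on $\xi_j$. Hence the measure is invariant, and the law of
$(\mu_j(x))_j$ does not depend on $x$.

For $l=1,\dots,J$ let $\omega_l$ be the bounded harmonic function in
$\CC\setminus E$ equal to $0$ on $E\cap[0,a_l^2]$ and to $1$ on
$E\cap[b_l^2,\infty)$.

\begin{lemma}\label{lm-det}
For continuous functions $\chi_j$ on $[a_j^2,b_j^2]$ one has
\begin{gather*}
\EE\prod_j\chi_j(\mu_j(x))=
\det\bigg(\int_{a_j^2}^{b_j^2}\chi_j\,d\omega_l\bigg)_{j,l=1}^J.
\end{gather*}
\end{lemma}

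\begin{proof}
The vector $(\mu_j(x))_j$ has density proportional to
$\prod_{j<l}(\mu_l-\mu_j)\prod_j|R(\mu_j)|^{-1/2}$. By the classical
formula for harmonic measure, in the gaps $\omega_l'=P_l/\sqrt{-R}$. Here
$P_l$ is a polynomial of degree at most $J-1$, and the branch of the root
is holomorphic in $\CC\setminus E$, so it has a constant sign in each gap.
By the Vandermonde formula $\det(\omega_l'(\mu_j))$ is a constant multiple
of the density. Since $\int_{a_j^2}^{b_j^2}d\omega_l=\delta_{jl}$, the
constant is $1$. It remains to integrate row by row.
\end{proof}

\section{\label{sec3}Auxiliary lemmas}

In the first two lemmas we keep the notation of Section \ref{sec2} and
assume \eqref{heights}. The constants depend only on $H$ and $s$. In
particular, they do not depend on $J$.

\begin{lemma}\label{lm-comb}
For all $k>0$ and all $j$
\begin{gather*}
k\leq\gamma(ik)\leq k+C(1+k)^{1-s},\qquad\gamma(k)\leq C(1+k)^{1-s},\qquad
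b_j-a_j\leq C(1+a_j)^{1-s}.
\end{gather*}
\end{lemma}

\begin{proof}
The function $\Re\theta$ is positive and harmonic in the first quadrant,
and it is non-decreasing on $(0,\infty)$. The harmonic measure of
$[k,\infty)$ in the quadrant at the point $ke^{i\pi/4}$ equals $1/4$. By
this and the Schwarz--Pick lemma,
\begin{gather*}
\Re\theta(k)\leq4|\theta(ke^{i\pi/4})|\leq C|\theta(ik)|=C\gamma(ik).
\end{gather*}
By \eqref{poisson} the ratio $\gamma(ik)/k$ does not increase. Hence
$\Re\theta(t)\leq C\gamma(ik)\max(1,t/k)$ for all $t,k>0$. Now
\eqref{heights} gives
\begin{gather}\label{gam}
\gamma(t)\leq C(\Re\theta(t))^{1-s}\leq C\gamma(ik)^{1-s}\max(1,t/k)^{1-s}.
\end{gather}
Inserting this into \eqref{poisson} we get
$\gamma(ik)\leq k+C\gamma(ik)^{1-s}$, which implies the first estimate. The
second follows from \eqref{gam} with $t=k$. Finally, apply the mean value
theorem in the disc with diameter $(a_j,b_j)$. Since
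$\gamma(z)\geq|\Im z|$, we obtain
$b_j-a_j\leq\pi\gamma\big(\frac{a_j+b_j}2\big)\leq C(1+b_j)^{1-s}$. This
gives $1+b_j\leq C(1+a_j)$ and the third estimate.
\end{proof}

For $k\in[a_j,b_j]$ we put $p_l(k)=\omega_l(k^2)$ if $l>j$, and
$p_l(k)=1-\omega_l(k^2)$ if $l\leq j$.

\begin{lemma}\label{lm-harm}
If $k\in(a_j,b_j)$ and $k'\in(a_l,b_l)$, then
$0\leq p_l(k)\leq\min\left(1,\ C(1+k)^{1-s}|k-k'|^{-1}\right)$.
\end{lemma}

\begin{proof}
For $l=j$ this follows from the last estimate of Lemma \ref{lm-comb}. Let
$l\neq j$, $r=|k-k'|$ and $B=\{|z-k|<r\}$. The formula for $p_l$ defines a
function with values in $[0,1]$ which is harmonic in
$B\setminus\widehat E$ and vanishes on $B\cap\widehat E$. The function
\begin{gather*}
r^{-2}\Re\big((z-k)^2\big)+2r^{-1}\gamma(z)
\end{gather*}
is harmonic in $B\setminus\widehat E$ and non-negative on $\widehat E$. On
$\partial B$ it is at least $1-2y^2/r^2+2|y|/r\geq1$, where $y=\Im z$. The
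maximum principle yields $p_l(k)\leq2\gamma(k)/r$, and Lemma \ref{lm-comb}
applies.
\end{proof}

The last lemma is a standard estimate for canonical products. Fix
$\eps\in(0,\frac1{100}]$ and put
\begin{gather*}
\nu_0(t)=\pi^{-1}t^{1/2}+t^{1/2-\eps},\qquad c_\eps=\pi\tan\pi\eps>0.
\end{gather*}

\begin{lemma}\label{lm-prod}
Let $0<z_1\leq z_2\leq\dots$ have counting function
$\nu(t)=\nu_0(t)+O(t^{1/2-2\eps})$, and let
$P(\lambda)=\prod_m(1-\lambda/z_m)$. Then $\log P(-y^2)\sim y$ as
$y\to+\infty$, and $\log|P(\lambda)|\leq C\lambda^{1/2-\eps}$ for
$\lambda\geq1$. Moreover, for every fixed $N_1>0$,
\begin{gather}\label{Pasymp}
\log|P(\lambda)|=(c_\eps+o(1))|\lambda|^{1/2-\eps}
\end{gather}
as $\Re\lambda\to+\infty$ with $|\Im\lambda|\leq|\lambda|^{1-2\eps}$ and
$\inf_m|\lambda-z_m|\geq|\lambda|^{-N_1}$.
\end{lemma}

\begin{proof}
We have $\log|P(\lambda)|=\int\log|1-\lambda/t|\,d\nu(t)$ and
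\begin{gather*}
\int_0^\infty\log|1-\lambda/t|\,d\nu_0(t)=
\Re(-\lambda)^{1/2}+\frac{\pi}{\cos\pi\eps}\Re(-\lambda)^{1/2-\eps}.
\end{gather*}
Let $r=|\lambda|\geq2$ and replace the integrand by
$\phi(t)=\log\big(\max(|t-\lambda|,r^{-N_1})/t\big)$. The integral with
respect to $\nu_0$ changes by $O(1)$. The integral with respect to $\nu$
does not decrease, and it does not change if
$\inf_m|\lambda-z_m|\geq r^{-N_1}$. Integration by parts gives
\begin{gather*}
\left|\int\phi\,d(\nu-\nu_0)\right|\leq
C\int_0^\infty t^{1/2-2\eps}|\phi'(t)|\,dt\leq Cr^{1/2-2\eps}\log r.
\end{gather*}
All three assertions follow.
\end{proof}

\section{\label{sec4}Proof of Theorem \ref{th1}}

\subsection{Concentration on the isospectral torus}
We return to the setting of Section \ref{sec2} and assume \eqref{heights}.
As before, the constants do not depend on $J$. For $K\geq0$ put
\begin{gather*}
f_K(x)=\sum_j\log(\mu_j(x)+K^2).
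\end{gather*}
By \eqref{weight}, $\log w(x)=f_0(x)-f_0(0)$. By \eqref{green}, for $K>0$
the function $f_K$ differs from $\log g_K$ by a non-random constant.

\begin{lemma}\label{lm-conc}
For $K\geq1$, $|t|\leq K^s$ and every $x$,
\begin{gather*}
\EE\exp\big(t(f_K(x)-\EE f_K(x))\big)\leq\exp(Ct^2K^{-s}).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\phi(k)=\log(k^2+K^2)$ and $d_j=\phi(b_j)-\phi(a_j)$. We have
$0\leq\phi'(k)\leq4/(K+k)$ for $k\geq0$. Hence, by Lemma \ref{lm-comb},
$d_j\leq C(K+k)^{-s}$ for all $k\in[a_j,b_j]$. It follows that
\begin{gather}\label{dj}
|t|d_j\leq C,\qquad
\sum_jd_j^2\leq C\int_0^\infty(K+k)^{-1-s}dk\leq CK^{-s}.
\end{gather}
Apply Lemma \ref{lm-det} with $\chi_j(k^2)=e^{t(\phi(k)-\phi(a_j))}$. We get
\begin{gather*}
\EE\,e^{tf_K(x)}=e^{t\sum_j\phi(a_j)}\det(\mathrm{I}+M),\qquad
M_{jl}=\int_{a_j^2}^{b_j^2}(\chi_j-1)\,d\omega_l.
\end{gather*}
The function $\chi_j-1$ vanishes at the left endpoint of the $j$-th gap,
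and $p_l$ vanishes at the right one. Integrating by parts, we find
\begin{gather*}
M_{jl}=\pm\,t\int_{a_j}^{b_j}\phi'(k)\chi_j(k^2)p_l(k)\,dk,
\end{gather*}
where the sign is $+$ for $l\leq j$ and $-$ for $l>j$. By \eqref{dj},
$\chi_j=1+O(|t|d_j)$. Therefore
\begin{gather}\label{trace}
\operatorname{tr}M=c't+O(t^2K^{-s}),
\end{gather}
where $c'$ does not depend on $t$. The Cauchy inequality gives
$M_{jl}^2\leq Ct^2d_j\int_{a_j}^{b_j}\phi'p_l^2\,dk$.

Consider the similar matrix $\widetilde M_{jl}=d_j^{-1/2}M_{jl}d_l^{1/2}$.
We write $d_l=\int_{a_l}^{b_l}\phi'(k')dk'$, use Lemma \ref{lm-harm}, and
substitute $u=K+k$, $v=K+k'$:
\begin{gather}\label{HS}
\sum_{j,l}\widetilde M_{jl}^2\leq Ct^2\int_K^\infty\!\!\int_K^\infty
\min\left(1,\frac{u^{2-2s}}{(u-v)^2}\right)\frac{dv}v\,\frac{du}u
\leq Ct^2K^{-s}.
\end{gather}
Indeed, the part $v\geq u/2$ of the inner integral is $O(u^{-s})$, and the
part $v<u/2$ is $O(u^{-2s}\log u)=O(u^{-s})$. By the Hadamard inequality
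\begin{gather*}
\det(\mathrm{I}+M)=\det(\mathrm{I}+\widetilde M)\leq
\prod_j\Big(1+2M_{jj}+\sum_l\widetilde M_{jl}^2\Big)^{1/2}\leq
\exp\Big(\operatorname{tr}M+\frac12\sum_{j,l}\widetilde M_{jl}^2\Big).
\end{gather*}
Together with \eqref{trace} and \eqref{HS}, this gives
$\EE\,e^{t(f_K(x)-c'')}\leq\exp(Ct^2K^{-s})$ with $c''$ independent of $t$.
Comparing the derivatives at $t=0$ we see that $c''=\EE f_K(x)$.
\end{proof}

\begin{lemma}\label{lm-holder}
Let $0<\vartheta<\frac s{2+s}$. There is $\xi(0)\in\mathbb{T}^J$ for which
the weight \eqref{weight} satisfies
$\|\log w\|_{C^\vartheta}\leq C(H,s,\vartheta)$.
\end{lemma}

\begin{proof}
Let $K>0$ and let $u_\pm$ be the positive Floquet solutions of
$(wu')'=K^2wu$, with $u_\pm(x+1)=e^{\mp\gamma(iK)}u_\pm(x)$. The function
$wu_\pm'$ increases and tends to $0$ at $\pm\infty$, so $u_+'<0<u_-'$. The
Floquet solutions of the Hill operator are $\psi u_\pm$. Hence
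\begin{gather*}
\frac1{g_K}=\frac{u_-'}{u_-}-\frac{u_+'}{u_+},\qquad
(f_K-f_0)'=\Big(\log\frac{g_K}w\Big)'=\frac{u_-'}{u_-}+\frac{u_+'}{u_+}.
\end{gather*}
Consequently
\begin{gather}\label{riccati}
|(f_K-f_0)'|\leq\frac1{g_K},\qquad\int_0^1\frac{dx}{g_K(x)}=2\gamma(iK).
\end{gather}

Fix $p\geq2$ and let $K\geq p^{1/s}$. We denote by $\|\cdot\|_p$ the norm
in $L_p(\PP)$. Since the law of $g_K(x)$ does not depend on $x$,
\eqref{riccati} and Lemma \ref{lm-comb} give $\EE\,g_K(x)^{-1}\leq CK$. By
Lemma \ref{lm-conc} with $t=-p$ and the Jensen inequality,
\begin{gather*}
\|g_K(x)^{-1}\|_p\leq C_p\exp(-\EE\log g_K(x))\leq C_p\,\EE\,g_K(x)^{-1}
\leq C_pK.
\end{gather*}
Lemma \ref{lm-conc} with $t=\pm K^{s/2}$ gives
$\|f_K(x)-\EE f_K(x)\|_p\leq C_pK^{-s/2}$, and $\EE f_K(x)$ does not depend
on $x$. Writing $f_0=f_K+(f_0-f_K)$ and using \eqref{riccati}, we obtain
\begin{gather*}
\|f_0(x)-f_0(y)\|_p\leq C_p\big(K^{-s/2}+K|x-y|\big).
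\end{gather*}
For $0<|x-y|\leq1$ take $K=p^{1/s}|x-y|^{-2/(2+s)}$. Then
$\|f_0(x)-f_0(y)\|_p\leq C_p|x-y|^{s/(2+s)}$. Choose $p$ with
$\vartheta+\frac1p<\frac s{2+s}$. By the Kolmogorov continuity theorem, the
expectation of the $C^\vartheta$-seminorm of the periodic function $f_0$ is
at most $C(H,s,\vartheta)$. Since $\log w(0)=0$, the lemma follows.
\end{proof}

\subsection{Sufficiency}
Let $h\neq0$ satisfy \eqref{heights}; for $h=0$ take $w=1$. Let $\theta_q$
be the normalized comb map of the truncated sequence
$(h_1,\dots,h_q,0,0,\dots)$. By Lemma \ref{lm-comb},
\begin{gather*}
y\leq-i\theta_q(iy)\leq y+C(1+y)^{1-s},\qquad y>0,
\end{gather*}
uniformly in $q$. Thus the maps $\theta_q$ form a normal family, and any
limit $\theta$ satisfies the same inequalities. By the Carath\'eodory
kernel theorem $\theta$ maps $\CC_+$ conformally onto $\Pi(h)$. So the
normalized comb map $\theta$ exists, and $\theta_q\to\theta$.

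Let $w_q$ be the weights given by Lemma \ref{lm-holder} for the truncated
sequences. A subsequence of them converges uniformly to a positive
$1$-periodic function $w\in C^\vartheta$. The monodromy matrix of
\eqref{system} depends continuously on $w$ in the uniform norm. Therefore
$\Delta_w(k^2)=\lim\cos\theta_q(k)=\cos\theta(k)$ for $k\in\CC_+$.

\subsection{Necessity}
We use the approximate energy of \cite{CDS}. Let $w\in C^\vartheta$,
$0<\vartheta<1$, and $k\geq1$. Let $\widetilde w$ be a mollification of $w$
at scale $1/k$. For a real solution of \eqref{system} with $\lambda=k^2$
put $\mathcal{E}=k^2\widetilde wu^2+v^2/\widetilde w$. Then
\begin{gather*}
|\mathcal{E}'|\leq C\big(|\widetilde w'|+k|w-\widetilde w|\big)\mathcal{E}
\leq Ck^{1-\vartheta}\mathcal{E}.
\end{gather*}
Since $\widetilde w$ is periodic, it follows that
$|\Delta_w(k^2)|\leq\exp(Ck^{1-\vartheta})$. The zeros of $\Delta_w$ are
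the eigenvalues of a quasi-periodic problem on $[0,1]$. By the min-max
principle the $m$-th of them is $O(m^2)$. Hence $h_m=O(m^{1-\vartheta})$.
Theorem \ref{th1} is proved.

\section{\label{sec5}Two families of admissible sets}

As in Lemma \ref{lm-prod}, $\eps\in(0,\frac1{100}]$ is fixed. The first
family consists of sets which pass through prescribed points.

\begin{lemma}\label{lm-E}
Let $\mathcal{I}$ be a family of compact intervals in $[0,\infty)$ whose
union $F$ contains $0$. Suppose that there are $c,C,N_1>0$ such that for
all $\lambda\geq1$:
\begin{itemize}
\item[(F1)] at most $C\lambda^{1/2-2\eps}$ of the intervals meet
$[0,\lambda]$, and each of these has length at least $c\lambda^{-N_1}$;
\item[(F2)] $F$ meets $[\lambda,\lambda+C\lambda^{1-2\eps}]$.
\end{itemize}
Then there is an admissible set $E$ with $\partial F\subset E\subset F$
which meets every interval of $\mathcal{I}$.
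\end{lemma}

\begin{proof}
Divide the semi-axis into consecutive blocks $[\lambda,\lambda']$ with
$\lambda'-\lambda$ a large constant multiple of $(1+\lambda)^{1-2\eps}$. By
(F1) and (F2), every sufficiently distant block contains a subinterval of
$F$ of length at least $c_1\lambda^{-N_1}$. We choose a set $Z$ consisting
of $\lfloor\nu_0(\lambda')/2\rfloor-\lfloor\nu_0(\lambda)/2\rfloor$ points
in each such subinterval, and of one point in each $I\in\mathcal{I}$ within
distance $1$ of its left endpoint. The points are chosen one after another,
each as far as possible from $\partial F$ and from its predecessors. The
set $Z\cup\partial F$ has $O(\sqrt\lambda)$ points in $[0,\lambda]$. Hence
every $z\in Z$ is at distance at least $c_2(1+z)^{-N_1-1/2}$ from
$\partial F$ and from the other points of $Z$.

List the points of $\partial F$ once and the points of $Z$ twice:
\begin{gather*}
0=z_0<z_1\leq z_2<z_3\leq z_4<\dots,\qquad
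F=\bigcup_{i\geq0}[z_{2i},z_{2i+1}].
\end{gather*}
This sequence has counting function $\nu_0(t)+O(t^{1/2-2\eps})$ as
$t\to\infty$, and the lengths $z_{2i+1}-z_{2i}$ have a polynomial lower
bound. Put
\begin{gather*}
D(\lambda)=-A\lambda\prod_{m\geq1}(1-\lambda/z_m),\qquad A>0.
\end{gather*}
Then $F=\{\lambda\in\R:D(\lambda)\leq0\}$. By \eqref{Pasymp} we can take
$A$ so large that $D<-2$ at the midpoints of all the intervals
$[z_{2i},z_{2i+1}]$.

Let $D_q$ be the partial product over $m\leq2q-1$, a polynomial of degree
$2q$. On $[0,z_{2q-1}]$ the omitted factors lie in $[0,1]$. So $D_q<-2$ at
the first $q$ midpoints, and $D_q+2$ has $2q$ positive zeros. By the
Hurwitz theorem all zeros of $D+2$ lie in $[0,\infty)$. Thus
$\Delta=1+D\in\mathcal{D}$.

The $m$-th zero of $\Delta$ is at most $z_m=O(m^2)$. Lemma \ref{lm-prod}
now shows that $h_m=O(m^{1-2\eps})$ and $\log\Delta(-y^2)\sim y$. Hence
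$E=\{\lambda\in\R:-2\leq D(\lambda)\leq0\}$ is admissible. It lies in $F$
and contains $Z\cup\partial F$.
\end{proof}

The second family consists of sets with few bands. Let
$2\leq\kappa_1<\kappa_2<\dots$ satisfy
\begin{gather}\label{kappa}
c\kappa_i^{1-2\eps}\leq\kappa_{i+1}-\kappa_i\leq C\kappa_i^{1-2\eps}.
\end{gather}
Suppose that some indices are \textit{marked}, and that
$\kappa_l/\kappa_i\geq1+c$ whenever $l>i$ are both marked. Let
$p_*\in(\frac12,\frac34]$. To each marked index $i$ we assign an exponent
$p_i$ from a fixed finite subset of $(-\infty,p_*-\eps]$.

\begin{lemma}\label{lm-T}
There is an absolute constant $c_0\in(0,1)$ with the following property.
For any $\rho\in(0,1]$, $\eta>0$ and $\Lambda>0$ there is an admissible set
$T=\bigcup_{i\geq0}\tau_i$, where $\tau_i$ are non-degenerate compact
intervals, such that
\begin{itemize}
\item[(T1)] $\min\tau_0=0$ and $c_0\rho\leq|\tau_0|\leq\rho$;
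\item[(T2)] $\tau_i\subset[\kappa_i-\kappa_i^{p_*},\kappa_i+\kappa_i^{p_*}]$
for all $i\geq1$;
\item[(T3)] $\tau_i\subset[\kappa_i-1,\kappa_i+1]$ and $|\tau_i|\leq\eta$
if $i\geq1$ and $\kappa_i\leq\Lambda$;
\item[(T4)] $c_T\kappa_i^{p_i-\eps}\leq|\tau_i|\leq\kappa_i^{p_i+\eps}$ for
all marked $i$, with some $c_T>0$ depending on $T$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct an entire function $D$ for which the components of
$\{|D|\leq1\}$ have the required sizes. Then we flatten these components by
a conformal map.

\textit{Step 1: the function $D$.} Put $\kappa_0=0$ and
\begin{align*}
P(\lambda)&=\prod_{i\geq1}(1-\lambda/\kappa_i)^{q_i},&
q_i&=\max\big(1,\lfloor\nu_0(\kappa_i)\rfloor-\lfloor\nu_0(\kappa_{i-1})\rfloor\big),\\
Q(\lambda)&=\prod_{i\text{ marked}}(1-\lambda/\kappa_i)^{\widetilde q_i},&
\widetilde q_i&=\bigg\lceil\frac{c_\eps\kappa_i^{1/2-\eps}}{(1-p_i)\log\kappa_i}\bigg\rceil.
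\end{align*}
By \eqref{kappa}, Lemma \ref{lm-prod} applies to $P$. The marked points are
lacunary. Hence $\log|Q(\lambda)|\leq o(|\lambda|^{1/2-\eps})$, and for any
fixed $c'>0$ the factors with $|\kappa_l-\lambda|\geq c'|\lambda|$
contribute $o(|\lambda|^{1/2-\eps})$ to $\log|Q(\lambda)|$. For small $c'$
at most one other factor remains.

Fix $p\leq\frac34$, let $|\lambda-\kappa_i|=\kappa_i^p$, and let
$i\to\infty$. If $i$ is marked, the remaining factor is the $i$-th one, and
\eqref{Pasymp} gives
\begin{gather}\label{marked}
\log|PQ(\lambda)|=c_\eps\kappa_i^{1/2-\eps}\Big(\frac{p-p_i}{1-p_i}+o(1)\Big).
\end{gather}
If $i$ is not marked, the remaining factor (if any) has
$|1-\lambda/\kappa_l|\geq c\kappa_i^{-2\eps}$ and $\kappa_l\leq2\kappa_i$.
Therefore
\begin{gather}\label{unmarked}
\log|PQ(\lambda)|\geq c_\eps\kappa_i^{1/2-\eps}(1-12\eps+o(1)).
\end{gather}

Let $\rho'$ be a small absolute multiple of $\rho$. We choose a large index
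$i_0$ with $\kappa_{i_0}>\Lambda$, then a small number $\eta'>0$, and put
\begin{gather*}
r_0=2\rho',\qquad r_i=\begin{cases}\eta',&1\leq i\leq i_0,\\
\kappa_i^{p_i+\eps/2},&i>i_0\text{ marked},\\
\kappa_i^{-1},&i>i_0\text{ not marked}.\end{cases}
\end{gather*}
The series $\sum_{l\geq1}r_l^2\kappa_l^{4\eps-2}$ converges, and its sum is
as small as we wish. So by \eqref{kappa} we may assume that the discs
$|\lambda-\kappa_i|\leq4r_i$, $i\geq0$, are disjoint, and that
\begin{gather}\label{others}
\sum_{l\neq i}\frac{r_l^2}{|\lambda-\kappa_l|^2}\leq\frac14\qquad
\text{for }|\lambda-\kappa_i|\leq4r_i.
\end{gather}
Let $B_i=\{|\lambda-\kappa_i|<r_i\}$. By \eqref{marked} and
\eqref{unmarked} we may also assume that $|PQ|>1$ on $\partial B_i$ for
$i>i_0$. Finally, put
\begin{gather*}
D(\lambda)=(-\lambda/\rho')^{q_0}P(\lambda)Q(\lambda),
\end{gather*}
where the integer $q_0$ is so large that $|D|>1$ on all the circles
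$\partial B_i$, $i\geq0$, and $|D|<1$ for $|\lambda|\leq\rho'/2$.

The function $\log|D|$ decreases on the negative semi-axis and is concave
between consecutive zeros. Also, $|D(x+iy)|$ increases with $|y|$. It
follows that $\{|D|\leq1\}$ is the union of symmetric connected compact
sets $U_i\subset B_i$, that $U_i\cap\R$ is an interval, and that
$\Omega=\CC_+\setminus\bigcup_iU_i$ is the region above the graph of a
continuous function. The set $U_i$ contains the disc of radius $r_i'$
centered at $\kappa_i$, where $r_0'=\rho'/2$ and, by \eqref{marked},
$r_i'=\kappa_i^{p_i-\eps}$ for all sufficiently large marked $i$.

\textit{Step 2: the set $T$.} Let $m_i$ be the number of zeros of $D$ in
$[0,\kappa_i]$, counted with multiplicity. Put
$h_{m_i}=\max_{[\kappa_i,\kappa_{i+1}]}\log|D|>0$, and $h_m=0$ for all
other $m$. By Lemma \ref{lm-prod}, $h_m=O(m^{1-2\eps})$ and
$\log D(-y^2)\sim y$. Let $\theta$ be the normalized comb map of $h$
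(Theorem \ref{th1}), and let $T$ be the corresponding admissible set. Its
components $\tau_i$ are the preimages of the segments
$[\pi m_{i-1},\pi m_i]$ under $z\mapsto\theta(\sqrt z)$; here $m_{-1}=0$.

Take the branch of $\Theta=i\log D$ in $\CC_+$ which is purely imaginary on
the negative semi-axis. It maps $\CC_+$ conformally onto the right
half-plane slit along the rays
$\{\Re\Theta=\pi m_i,\ \Im\Theta\leq h_{m_i}\}$. This is the
MacLane--Vinberg representation \cite{EY}; it follows from the
Schwarz--Christoffel formula for the partial products. So $\Theta$ maps
$\Omega$ onto the right half of $\Pi(h)$. Hence
$\Psi(z)=\Theta^{-1}(\theta(\sqrt z))$ maps $\CC_+$ conformally onto
$\Omega$, is continuous up to the boundary, and takes $\tau_i$ onto the
upper boundary of $U_i$. Moreover, $\Psi(z)\sim z$ as $z\to-\infty$.

By the Herglotz representation, $\Im\Psi(z)-\Im z$ is the Poisson integral
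of the boundary values of $\Im\Psi$. The function
$\Im\Psi\cdot\sum_lr_l^2|\Psi-\kappa_l|^{-2}$ is positive and harmonic in
$\CC_+$. On $\R$ it is at least $\Im\Psi$, because $U_l\subset B_l$. So it
majorizes that Poisson integral. For $\Phi=\Psi^{-1}$, extended by
reflection to $\CC\setminus\bigcup_lU_l$, this means that
\begin{gather}\label{Phi}
1-\sum_l\frac{r_l^2}{|\lambda-\kappa_l|^2}\leq
\frac{\Im\Phi(\lambda)}{\Im\lambda}\leq1.
\end{gather}
At real points the ratio is to be read as $\Phi'(\lambda)>0$.

\textit{Step 3: lengths of the bands.} In this step the constants are
absolute. By \eqref{others}, \eqref{Phi} and the gradient estimate for
harmonic functions, in the annulus $2r_i\leq|\lambda-\kappa_i|\leq3r_i$ we
have
\begin{gather}\label{annulus}
|\Phi'|\leq C,\qquad\Im\Phi(\lambda)/\Im\lambda\geq1/2.
\end{gather}
The interval $\tau_i$ lies between the points $\Phi(\kappa_i\pm2r_i)$.
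Hence $|\tau_i|\leq Cr_i$.

By \eqref{annulus}, the points $\Phi(\kappa_i\pm3r_i)$ are at distance at
least $r_i/2$ from $\tau_i$. Thus for $|\lambda-\kappa_i|=3r_i$
\begin{gather*}
\dist(\Phi(\lambda),\tau_i)\geq
\max\big(|\Im\lambda|/2,\ r_i/2-C|\Im\lambda|\big)\geq cr_i.
\end{gather*}
Suppose that $r_i'$ is defined. The ring
$\{|\lambda-\kappa_i|<3r_i\}\setminus U_i$ has modulus at most
$\frac1{2\pi}\log(3r_i/r_i')$. Its image under $\Phi$ has modulus at least
$\frac1{2\pi}\log(cr_i/|\tau_i|)$. So $|\tau_i|\geq cr_i'/3$. For large
$i_0$ and small $\eta'$, these two bounds give (T1), (T4) and the
inequality $|\tau_i|\leq\eta$ in (T3).

\textit{Step 4: positions of the bands.} The function $\Phi$ vanishes at
the left endpoint of $U_0\cap\R$ and increases by $|\tau_l|\leq Cr_l$
across $U_l\cap\R$. At the other real points
$0\leq1-\Phi'(x)\leq\sum_l\min(1,r_l^2(x-\kappa_l)^{-2})$. Integrating, we
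obtain for $z\in\tau_i$, $i\geq1$,
\begin{gather*}
|z-\kappa_i|\leq C\sum_{\kappa_l\leq4\kappa_i}r_l+
C\kappa_i\sum_{\kappa_l>4\kappa_i}\frac{r_l^2}{\kappa_l^2}
\end{gather*}
with an absolute constant $C$. The terms with $l\leq i_0$ contribute at
most $1/2$, by the choice of $\rho'$ and $\eta'$. For marked $l>i_0$ we
have $r_l\leq\kappa_{i_0}^{-\eps/2}\kappa_l^{p_*}$, and the series
$\sum_{l\geq1}\kappa_l^{-1}$ converges. Hence the terms with $l>i_0$
contribute $o(1)\kappa_i^{p_*}$ as $i_0\to\infty$, uniformly in $i$. For
large $i_0$ this gives (T2) and the inclusion in (T3).
\end{proof}

\section{\label{sec6}Proof of Theorem \ref{th2}}

We treat cases (i) and (ii) of Theorem \ref{th0} together. We may assume
that $\delta\leq1/4$, and we put
\begin{gather*}
\eps=\frac\delta{100n},\qquad p_*=\frac{1+\delta}2,\qquad
G=\bigcup_j(\alpha_j,\beta_j).
\end{gather*}
The union is over all $j$ in both cases.

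\subsection{Neighborhoods of the gaps}
Define
\begin{gather*}
G^*=\{x\geq1:\ \dist(x,G)\leq4nx^{p_*}\},\qquad
G^1=\{x\geq0:\ \dist(x,G)\leq n\}.
\end{gather*}
The set $G^1$ is used only in case (ii). By \eqref{H1}, each of the sets
$X=G^*$ and (in case (ii)) $X=G^1$ satisfies
\begin{gather*}
|X\cap[0,x]|\leq C_Xx^{1-a}\quad(x\geq1),\qquad\text{where }
a=\tfrac\delta2\text{ for }G^*,\quad a=\tfrac12+\delta\text{ for }G^1.
\end{gather*}
We call a point $t\geq0$ \textit{light} if for each of these sets
\begin{gather}\label{light}
|X\cap[t,t+r]|\leq2C_X\,r\,(t+r)^{-a+\delta/4}\qquad\text{for all }r\geq1.
\end{gather}
The inequality is automatic for $r\geq t$. In particular, $0$ is light. Let
$x\geq2$. If $t\in[x,2x]$ is not light, then
$|X\cap[t,t+r]|\geq crx^{-a+\delta/4}$ for one of the sets $X$ and some
$r\in\{1,2,4,\dots\}$, $r\leq4x$. On the other hand,
$\int_x^{2x}|X\cap[t,t+r]|\,dt\leq Crx^{1-a}$. By the Chebyshev inequality,
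\begin{gather}\label{heavy}
|\{t\in[x,2x]:\ t\text{ is not light}\}|\leq Cx^{1-\delta/4}\log x.
\end{gather}

\subsection{Random positions of the bands}
Put $y_i=i^{1/(2\eps)}$. Let $i_1$ be a large integer, and put
\begin{gather*}
Y=y_{i_1},\qquad L=\lceil16nY\rceil.
\end{gather*}
In this subsection the constants do not depend on $Y$. For $d=2,\dots,n$
and $i\geq i_1$, let $\kappa_{d,i}$ be independent random variables, each
uniformly distributed in the left half of $[y_i,y_{i+1}]$. The density of
$\kappa_{d,i}$ is at most $Cy_i^{2\eps-1}$, and for each $d$ the sequence
$(\kappa_{d,i})_{i\geq i_1}$ satisfies \eqref{kappa}. Put $\kappa_{d,0}=0$.

For a multi-index $\ii=(i_2,\dots,i_n)$ with entries in
$\{0\}\cup\{i:i\geq i_1\}$ put
\begin{gather*}
t(\ii)=\sum_{d=2}^n\kappa_{d,i_d},\qquad y(\ii)=\max_{2\leq d\leq n}y_{i_d}.
\end{gather*}
Then $y(\ii)\leq t(\ii)\leq2ny(\ii)$. For $x\geq1$ there are at most
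$Cx^{2(n-1)\eps}$ multi-indices with $y(\ii)\leq x$. Hence
\begin{gather}\label{sum}
\sum_\ii(x+y(\ii))^{-\delta/4}\leq Cx^{2(n-1)\eps-\delta/4}.
\end{gather}

Let $\mathcal{P}=\{p_*-\eps,\,p_*-2\eps,\dots\}$ be a finite progression
whose last term is at most $-N-2\eps$, and let
$\varkappa=\lceil24/\delta\rceil$. For each integer $l$ with $2^l\geq Y$
and each $p\in\mathcal{P}$, we mark $n\varkappa$ indices $i$ with
$y_i\in[2^l,2^{l+1})$ and assign to them the exponent $p$. Since
$y_{i+1}/y_i\to1$, for large $Y$ this can be done so that all these indices
are distinct and the ratios of consecutive marked points $y_i$ are at least
$1+c$.

Let $\lambda\geq L$ be an integer and $p\in\mathcal{P}$. Take $l$ with
$\frac\lambda{16n}\leq2^l<\frac\lambda{8n}$. The \textit{candidates} for
$(\lambda,p)$ are the $n\varkappa$ multi-indices $\ii=(i,\dots,i)$, where
$i$ is marked, has exponent $p$, and $y_i\in[2^l,2^{l+1})$. They satisfy
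$t(\ii)\leq\lambda/2$. A candidate $\ii$ is \textit{free} if
\begin{gather}\label{free}
\lambda-t(\ii)+t(\ii')\notin G^*\qquad\text{for all }\ii'\neq\ii.
\end{gather}

\begin{lemma}\label{lm-rand}
With probability tending to $1$ as $Y\to\infty$, the following statements
hold.
\begin{itemize}
\item[(A)] For every $\ii\neq0$ the point $t(\ii)$ is light and does not
belong to $G^*$.
\item[(B)] For every integer $\lambda\geq L$ and every $p\in\mathcal{P}$
there is a free candidate.
\item[(C)] In case \textup{(ii)}: if $\ii\neq\ii'$ and
$y(\ii),y(\ii')\leq L^2$, then the set of $x\in[0,3L]$ with
$x+t(\ii)\in G^1$ and $x+t(\ii')\in G^1$ has measure less than $1$.
\end{itemize}
\end{lemma}

\begin{proof}
(A) The variable $t(\ii)$ has density at most $Cy(\ii)^{2\eps-1}$. By
\eqref{heavy}, the statement fails for a given $\ii\neq0$ with probability
at most $Cy(\ii)^{2\eps-\delta/4}\log y(\ii)$. Since $2n\eps=\delta/50$,
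the sum over $\ii\neq0$ is $O(Y^{-\delta/8})$.

(B) Fix $(\lambda,p)$. For a candidate $\ii=(i,\dots,i)$ and
$\ii'\neq\ii$, let $\mathcal{B}(\ii,\ii')$ be the event that $t(\ii')$ is
light and $\lambda-t(\ii)+t(\ii')\in G^*$. Choose $d$ with $i_d'\neq i$,
and condition on all variables except $\kappa_{d,i}$. This fixes $t(\ii')$,
and the point in question lies in $[t(\ii'),t(\ii')+\lambda]$. By
\eqref{light} the conditional probability of $\mathcal{B}(\ii,\ii')$ is at
most
\begin{gather*}
\varpi(\ii')=C\lambda^{2\eps}(\lambda+y(\ii'))^{-\delta/4}.
\end{gather*}
By \eqref{sum}, $\sum_{\ii'}\varpi(\ii')\leq C\lambda^{-\delta/8}$.

Suppose that (A) holds and no candidate is free. Then for each candidate
$\ii$ some event $\mathcal{B}(\ii,\ii')$ occurs. A pair $(\ii,\ii')$
involves at most $n$ distinct indices, and there are $n\varkappa$
candidates. So we can select successively $\varkappa$ such pairs
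$(\ii_1,\ii_1'),\dots,(\ii_\varkappa,\ii_\varkappa')$ in which the index of
each candidate does not occur in the preceding pairs.

Fix any sequence of pairs with this last property. The variable
$\kappa_{d,i}$ chosen above for the last pair does not enter the preceding
events. Integrating with respect to it and proceeding backwards, we see
that all the events $\mathcal{B}(\ii_q,\ii_q')$ occur with probability at
most $\prod_q\varpi(\ii_q')$. The sum over all sequences is at most
$C\lambda^{-\varkappa\delta/8}\leq C\lambda^{-3}$. Summing over $p$ and
$\lambda\geq L$, we find that the probability that (A) holds and (B) fails
is $O(Y^{-2})$.

(C) Interchanging $\ii$ and $\ii'$ if necessary, choose $d$ with
$0\neq i_d\neq i_d'$. Write $t(\ii)=t(\ii'')+\kappa$, where
$\kappa=\kappa_{d,i_d}$ and $\ii''$ is $\ii$ with its entry $i_d$ replaced
by $0$. Condition on all variables except $\kappa$, and suppose that
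$t(\ii')$ and $t(\ii'')$ are light. By \eqref{light}, the set of
$x\in[0,3L]$ with $x+t(\ii')\in G^1$ has measure at most
$CY^{1/2-3\delta/4}$. For each such $x$ we have $x+\kappa\leq Cy_{i_d}$. So
by \eqref{light} again, the probability that $x+t(\ii)\in G^1$ is at most
\begin{gather*}
Cy_{i_d}^{2\eps-1}\,y_{i_d}^{1/2-3\delta/4}\leq CY^{2\eps-1/2-3\delta/4}.
\end{gather*}
Thus the conditional expectation of the measure in (C) is at most
$CY^{2\eps-3\delta/2}$. There are at most $CY^{8n\eps}$ pairs
$(\ii,\ii')$. Hence the probability that (A) holds and (C) fails is
$O(Y^{-\delta})$.
\end{proof}

\subsection{The summands $T_2,\dots,T_n$}
Choose $\rho\in(0,1]$ such that $n\rho<\alpha_{j+1}-\beta_j$ for
$0\leq j<m$ in case (i), and for all $j\geq0$ in case (ii). Then fix a
large $Y$ and a realization of the $\kappa_{d,i}$ satisfying Lemma
\ref{lm-rand}. In case (i) we require that $Y-1>\beta_m$, and we take any
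$m'\geq m$ such that $\alpha_j>2L^2$ for $j>m'$. In case (ii) we require
that the intervals $(\alpha_j,\beta_j)$ which meet $[Y-1,\infty)$ have
length at most $c_0\rho/2$. Let $S$ be the right-hand side of
\eqref{spec1} or \eqref{spec2}, respectively. In both cases
$[0,\infty)\setminus G\subset S$.

For each $d=2,\dots,n$ apply Lemma \ref{lm-T} to the sequence
$(\kappa_{d,i})_{i\geq i_1}$, with this $\rho$, with $\eta=c_0\rho/2$ and
with $\Lambda=L^2$. We obtain admissible sets
$T_d=\tau_{d,0}\cup\bigcup_{i\geq i_1}\tau_{d,i}$. Put
\begin{gather*}
T=T_2+\dots+T_n=\bigcup_\ii\tau(\ii),\qquad
\tau(\ii)=\sum_{d=2}^n\tau_{d,i_d},\qquad\tau(0)=[0,\ell].
\end{gather*}
Here $\ell<n\rho$, and by (T2)
\begin{gather}\label{near}
|z-t(\ii)|\leq n\max(1,t(\ii))^{p_*}\qquad\text{for }z\in\tau(\ii).
\end{gather}
It remains to find an admissible set $E$ with $E+T=S$. We call an interval
$I\subset[0,\infty)$ \textit{allowed} if $I+T\subset S$, and we construct
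allowed intervals of three kinds.

\subsection{Low energies}\label{ss-low}
A point $x\geq0$ satisfies $x+T\subset S$ if and only if it lies in none of
the open intervals $(\alpha_j,\beta_j)-\tau(\ii)$, where
$(\alpha_j,\beta_j)$ runs over the gaps of $S$. We call these intervals
\textit{holes}, and consider only those which meet $[0,2L]$.

If $t(\ii)>L^2$, then $[0,2L]+\tau(\ii)$ lies within
$(n+2)t(\ii)^{p_*}$ of the point $t(\ii)\notin G^*$, so it misses $G$. Thus
there are finitely many holes, they have $t(\ii)\leq L^2$, and (T3) applies
to them. We claim that
\begin{gather}\label{holes}
\begin{array}{l}
\text{the closures of the holes are disjoint in }[0,2L]\text{ and do not contain }0,\\
\text{and the holes with }\ii\neq0\text{ have length at most }\ell.
\end{array}
\end{gather}

In case (i), for $\ii\neq0$ the set $[0,2L]+\tau(\ii)$ lies in
$[Y-1,2L^2]\subset S$. So the only holes are $(\alpha_j-\ell,\beta_j)$ with
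$j\leq m$, and \eqref{holes} follows from the choice of $\rho$.

Consider case (ii). For $\ii\neq0$, (T1) and (T3) give
$|\tau(\ii)|\leq\ell-c_0\rho/2$ and $\tau(\ii)\subset[Y-1,\infty)$. The gap
which produces the hole therefore has length at most $c_0\rho/2$, and the
bound on the length follows. Holes with the same $\ii$ have disjoint
closures, because $|\tau(\ii)|\leq\ell<\alpha_{j+1}-\beta_j$. If the
closures of holes with $\ii\neq\ii'$ had a common point $x\in[0,2L]$, then
by (T1) and (T3) the interval $[x,x+1]$ would lie in the set considered in
(C), which is impossible. Finally, $0$ is not in the closure of a hole,
because $\alpha_1>\ell$ and $t(\ii)\notin G^*$ for $\ii\neq0$. This proves
\eqref{holes}.

Remove the holes from $[0,2L]$, and discard the point $2L$ if it is
isolated in the remainder. By \eqref{holes} we obtain a finite union $F_0$
of non-degenerate allowed intervals, and $0\in F_0$. Put
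$W_0=S\cap[0,L+1]$. Then
\begin{gather}\label{lowcover}
W_0\subset F_0+\tau(0).
\end{gather}
Indeed, suppose that $\lambda\in W_0$ and $[\lambda-\ell,\lambda]$ misses
$F_0$. Then $\lambda>\ell$, and this closed interval, being connected, lies
in a single hole. That hole has length greater than $\ell$, so it has the
form $(\alpha_j-\ell,\beta_j)$. This gives $\lambda\in(\alpha_j,\beta_j)$,
which contradicts $\lambda\in S$.

\subsection{High energies}\label{ss-high}
By \eqref{H1} and \eqref{H2}, for large $Y$ we can cover
$S\cap[L+1,\infty)$ by intervals $W=[u,v]\subset S\cap[L,\infty)$ such that
\begin{gather}\label{windows}
u^{-N}\leq|W|\leq u^{p_*},\qquad\#\{W:\ u\leq x\}=O(x^{1/2-\delta/2}).
\end{gather}
To do this, take the components of $S\cap[L,\infty)$ which meet
$[L+1,\infty)$, and cut the long ones into pieces of length comparable to
$u^{p_*}$.

Given $W$, let $p$ be the largest element of $\mathcal{P}$ with
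$u^{p+2\eps}\leq|W|$. Then $|W|\leq u^{p+3\eps}$. Let
$\lambda=\lfloor u\rfloor$, let $\ii$ be a free candidate for
$(\lambda,p)$, and put $\tau_W=\tau(\ii)=[t^-,t^+]$. The points
$\kappa_{d,i_d}$ are comparable to $u$. So (T4) gives
$|\tau_W|\leq Cu^{p+\eps}$ with $C$ independent of $Y$, and
$|\tau_W|\geq cu^{p-\eps}$ with $c>0$ independent of $W$. For large $Y$ we
conclude that
\begin{gather}\label{ratio}
cu^{-4\eps}|W|\leq|\tau_W|\leq|W|/2,\qquad W-\tau_W\subset[u/4,2u].
\end{gather}
Define $I_W=[u-t^-,v-t^+]$. Then $|I_W|\geq|W|/2$ and
\begin{gather}\label{highcover}
I_W+\tau_W=W.
\end{gather}
The interval $I_W$ is allowed. Indeed, let $\ii'\neq\ii$ and
$x=\lambda-t(\ii)+t(\ii')$. Then $x\geq\max(\lambda/2,t(\ii),t(\ii'))$. By
\eqref{near}, the set $I_W+\tau(\ii')$ lies within
\begin{gather*}
1+u^{p_*}+2nx^{p_*}\leq4nx^{p_*}
\end{gather*}
of the point $x$. By \eqref{free}, $x\notin G^*$. So this set misses $G$.

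We need one more kind of allowed intervals, to ensure (F2). By (A),
\eqref{light} and \eqref{sum}, the set of $x\in[0,r]$ such that
$x+t(\ii)\in G^*$ for some $\ii$ has measure $O(r^{1-\delta/8})$. Hence for
every large $i$ the interval $[y_i,y_{i+1}]$ contains a point $x_i$ outside
this set. By \eqref{near} the interval $[x_i,x_i+1]$ is allowed.

\subsection{End of the proof}
Let $F$ be the union of $F_0$, of all the intervals $I_W$, and of all the
intervals $[x_i,x_i+1]$. Then $F+T\subset S$. Put $\tau_{W_0}=\tau(0)$. For
each $W$, including $W_0$, cover the convex hull of $W-\tau_W$ by the least
possible number of adjacent closed intervals of length $|\tau_W|/2$. We
call them \textit{tiles}. Let $\mathcal{I}$ consist of the components of
$F_0$, the intervals $I_W$, the intervals $[x_i,x_i+1]$, and those tiles
which are contained in $F$. Its union is $F$.

By \eqref{windows} and \eqref{ratio}, the number of intervals of
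$\mathcal{I}$ which meet $[0,x]$ is
\begin{gather*}
O(x^{1/2-\delta/2+4\eps}+x^{2\eps})=O(x^{1/2-2\eps}),
\end{gather*}
and their lengths are at least $cx^{-N-4\eps}$. Thus (F1) holds. The points
$x_i$ give (F2). Let $E$ be the admissible set provided by Lemma
\ref{lm-E}. Since $E\subset F$, we have $E+T\subset S$.

Conversely, let $\lambda\in S$. Then $\lambda$ belongs to some $W$,
possibly $W_0$. By \eqref{lowcover} or \eqref{highcover}, the interval
$\lambda-\tau_W$ meets $F$. If it is not contained in $F$, then it contains
a point of $\partial F\subset E$. If it is contained in $F$, then it
contains a whole tile, which belongs to $\mathcal{I}$ and therefore meets
$E$. In both cases $\lambda\in E+\tau_W\subset E+T$. Hence
\begin{gather*}
S=E+T_2+\dots+T_n.
\end{gather*}
Theorem \ref{th2}, and with it Theorem \ref{th0}, is proved.

\section{\label{sec7}Proof of Corollary \ref{cor}}

If (b) holds, then \eqref{H1} holds with a smaller $\delta$, and Theorem
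\ref{th0}(i) gives (a).

Conversely, let $\mathbf{a},\mathbf{b}\in C^\vartheta$ and $\lambda\geq1$.
We freeze the coefficients at the origin. Put $u(x)=\chi(x/r)e^{i\xi\cdot x}$,
where $\chi\neq0$ is a fixed smooth function with compact support,
$\mathbf{a}(0)|\xi|^2=\lambda\mathbf{b}(0)$, and
$r=\lambda^{-1/(2+2\vartheta)}$. Write
$\|v\|_\lambda=\|(\mathbf{A}+\lambda)^{1/2}v\|$. For all $v\in H^1(\R^n)$
\begin{gather*}
\left|\int\big(\mathbf{a}\nabla u\cdot\nabla\bar v-\lambda\mathbf{b}u\bar v\big)dx\right|
\leq C\Big(r^\vartheta+\frac1{r\sqrt\lambda}\Big)\|u\|_\lambda\|v\|_\lambda
=2C\lambda^{-\delta}\|u\|_\lambda\|v\|_\lambda,
\end{gather*}
where $\delta=\vartheta/(2+2\vartheta)$. The first term in the bracket
comes from replacing $\mathbf{a},\mathbf{b}$ by their values at $0$, and
the second from the derivatives of the cut-off. So the bounded self-adjoint
operator $(\mathbf{A}-\lambda)(\mathbf{A}+\lambda)^{-1}$ has a point of its
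spectrum within $2C\lambda^{-\delta}$ of zero. Therefore
$\dist(\lambda,\sigma(\mathbf{A}))=O(\lambda^{1-\delta})$ as
$\lambda\to\infty$. Taking for $\lambda$ the midpoints of the gaps, we
obtain (b).

\begin{thebibliography}{99}

\bibitem{AGQ} H.~Ammari, Y.~Gao, J.~Qiu, The Maxwell Bethe--Sommerfeld
problem I. Thin-layer induction and results for planar TE modes,
arXiv:2611.20188.

\bibitem{BK} D.~Barseghyan, A.~Khrabustovskyi, Gaps in the spectrum of a
periodic quantum graph with periodically distributed $\delta'$-type
interactions, arXiv:1502.04664.

\bibitem{CDV} Y.~Colin de Verdi\`ere, Construction de laplaciens dont une
partie finie du spectre est donn\'ee, Ann. Sci. \'Ecole Norm. Sup. 20
(1987), 599--615.

\bibitem{CDS} F.~Colombini, E.~De Giorgi, S.~Spagnolo, Sur les \'equations
hyperboliques avec des coefficients qui ne d\'ependent que du temps, Ann.
Scuola Norm. Sup. Pisa Cl. Sci. 6 (1979), 511--559.

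\bibitem{DFG} D.~Damanik, J.~Fillman, A.~Gorodetski, Multidimensional
almost-periodic Schr\"odinger operators with Cantor spectrum, Ann. Henri
Poincar\'e 20 (2019), 1393--1402.

\bibitem{Dub} B.~A.~Dubrovin, Periodic problems for the Korteweg--de Vries
equation in the class of finite band potentials, Funct. Anal. Appl. 9
(1975), 215--223.

\bibitem{EY} A.~Eremenko, P.~Yuditskii, Comb functions, Contemp. Math. 578
(2012), 99--118.

\bibitem{GH} F.~Gesztesy, H.~Holden, Soliton Equations and Their
Algebro-Geometric Solutions, Vol.~I, Cambridge University Press, 2003.

\bibitem{HP} R.~Hempel, O.~Post, Spectral gaps for periodic elliptic
operators with high contrast: an overview, in: Progress in Analysis, World
Scientific, 2003, 577--587.

\bibitem{Kahane} J.-P.~Kahane, Some Random Series of Functions, 2nd ed.,
Cambridge University Press, 1985.

\bibitem{Kh12} A.~Khrabustovskyi, Periodic Riemannian manifold with
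preassigned gaps in spectrum of Laplace--Beltrami operator,
arXiv:1105.2431.

\bibitem{Kh13} A.~Khrabustovskyi, Periodic elliptic operators with
asymptotically preassigned spectrum, Asymptot. Anal. 82 (2013), 1--37;
arXiv:1201.3729.

\bibitem{Kh14} A.~Khrabustovskyi, Opening up and control of spectral gaps
of the Laplacian in periodic domains, arXiv:1308.4091.

\bibitem{KK} A.~Khrabustovskyi, E.~Khruslov, Creating and controlling band
gaps in periodic media with small resonators, arXiv:2212.08100.

\bibitem{KM} A.~Khrabustovskyi, A.~Muranova, Periodic discrete graphs with
prescribed spectrum, arXiv:2606.06398.

\bibitem{Kor} E.~Korotyaev, Inverse problem for periodic ``weighted''
operators, J. Funct. Anal. 170 (2000), 188--218.

\bibitem{Kuchment} P.~Kuchment, An overview of periodic elliptic operators,
Bull. Amer. Math. Soc. 53 (2016), 343--414.

\bibitem{MO} V.~A.~Marchenko, I.~V.~Ostrovskii, A characterization of the
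spectrum of Hill's operator, Mat. Sb. 97 (1975), 540--606.

\bibitem{MvM} H.~P.~McKean, P.~van Moerbeke, The spectrum of Hill's
equation, Invent. Math. 30 (1975), 217--274.

\bibitem{Parn} L.~Parnovski, Bethe--Sommerfeld conjecture, Ann. Henri
Poincar\'e 9 (2008), 457--508.

\end{thebibliography}

\end{document}
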